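# Termination of Convex Loops Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that termination over the reals is decidable for every loop whose transition relation is a convex semialgebraic set. The loop may be nondeterministic, may have any number of variables, and may mix strict and non-strict constraints, such as convex quadratic or semidefinite ones. This extends the recent decidability theorem for linear constraint loops, which rests on runs with exponential-polynomial closed forms. Convex loops need not have such runs. We therefore introduce a *nontermination template* whose unknowns are transseries, and show that it is solvable exactly when the loop has an infinite run. Solvability is decidable by the theorem of Aschenbrenner, van den Dries, and van der Hoeven.

## 1 Introduction

This work concerns the termination problem for loops over the real numbers. We study *convex loop programs*, whose transition relation is a convex set defined by polynomial inequalities. The relation need not be deterministic, closed, or bounded. Figure 1 shows an example.

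```
while (u > 0 and q*u >= c):
    q := any value in (0, q - q*q];
    u := u + 1;
```

$$u>0\ \land\ qu\ge c\ \land\ 0<q'\le q-q^2\ \land\ u'=u+1$$

**Fig. 1.** A convex loop program as code and as a relation. The constant $c$ is positive.

Leike and Heizmann [10] prove termination of linear loops by solving for the parameters of a ranking template. Their method is complete for each template, but a loop can terminate although none of the chosen templates fits. This leaves the question of which loops admit a decision procedure. Disjunctions of linear constraints do not [4, 15]. For one conjunction of non-strict linear inequalities the question was long open [3], until Karimov, Ouaknine, and Worrell answered it positively [9]. We show that convexity suffices.

**Theorem 1.** *There is an algorithm that, given a first-order formula of the ordered field $\mathbb R$ defining a convex set $R\subseteq\mathbb R^n\times\mathbb R^n$, decides whether there is an infinite sequence $x_0,x_1,\ldots$ with $(x_t,x_{t+1})\in R$ for all $t$.*

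A nonterminating linear loop has a run that is an exponential polynomial [9]. In contrast, a convex loop can force doubly exponential growth, decay like $1/t$, or logarithmic growth, and its termination can hinge on the divergence of a series (Examples 4 and 8). Our template has three ingredients to capture such behavior.

- A *ladder* removes the directions in which a run can grow arbitrarily fast (Section 3.1).
- Finitely many *rates* describe the remaining exponential behavior.
- *Transseries* describe the behavior on polynomial, logarithmic, and slower scales (Section 3.2).

The main work is to show that the template is complete, since a given run may oscillate on infinitely many scales. In Section 4 we remove the oscillation one scale at a time: we average the run in suitable moving coordinates and pass to logarithmic time. This yields a formal run of every finite logarithmic depth. In Section 5 a compactness argument turns these formal runs into a transseries solution.

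We obtain no complexity bound. The result concerns real variables and arbitrary initial states.

## 2 Preliminaries

We write $\partial$ for differentiation, $\sigma$ for the shift $t\mapsto t+1$, and $\Delta=\sigma-1$, $\theta=t\partial$. The letters $c,C$ in estimates denote positive constants that may change from line to line.

### 2.1 Transseries

In a valued field with valuation ring $\mathcal O$, we write $f\preceq g$ for $f\in\mathcal Og$, and $f\prec g$ for $f\preceq g\not\preceq f$. A *Hardy field* is a field of germs of real functions at $+\infty$ that is closed under $\partial$. There, $\mathcal O$ consists of the bounded germs.

A *pre-$H$-field* is an ordered valued differential field such that $\mathcal O$ is convex, $f>\mathcal O$ implies $f'>0$, and $f\preceq1$, $0\ne g\prec1$ imply $f'\prec g'/g$. Let $\mathbb T$ be the ordered valued differential field of transseries. Its constant field is $\mathbb R$.

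**Theorem 2 ([1, 2]).**

(a) *The first-order theory of $\mathbb T$ is decidable.*

(b) *If a pre-$H$-field contains an element $t\succ1$ with $t'=1$, then every existential sentence true in it is true in $\mathbb T$.*

(c) *$\mathbb T$ is isomorphic over $\mathbb R$ to a Hardy field of analytic germs.*

For (a) and (b), every pre-$H$-field extends to an $\omega$-free newtonian Liouville closed $H$-field [1, Sections 10.5 and 14.5]. The element $t$ forces the extension to have small derivation. The recursively axiomatized theory of such fields is complete and has $\mathbb T$ as a model [1, 16.6.3 and 15.0.2]. Part (c) is from [2, Section 7].

We identify $\mathbb T$ with this Hardy field, translated so that its variable is the identity germ $t$. It contains the field $K$ of Hahn series $\sum_{a\in\mathbb R}c_at^a$ with reverse well-ordered support. This field is real closed and spherically complete. The degree of a series is its largest exponent, and the degree of a matrix is the largest degree of an entry.

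As a germ, $f\in K$ has order of magnitude $t^{\deg f}$, and $f^{(j)}=O(t^{\deg f-j})$. Hence the formal shift $\sum_j\partial^jf/j!\in K$ differs from the actual shift by a germ whose derivatives all decay faster than every power of $t$.

### 2.2 Convex Loop Programs

**Definition 3 (Convex loop program).** A *convex loop program* is a convex relation $R\subseteq\mathbb R^n\times\mathbb R^n$ defined by a first-order formula of the ordered field $\mathbb R$. A *run* of a relation is an infinite sequence whose consecutive elements are related. The program *terminates* iff it has no run.

**Example 4.** Consider Figure 1. For $c<1$, setting $q=c/u$ with $u$ large gives a run. Every transition satisfies $1/q'\ge1/q+1+c/u$, so $q=\Theta(1/t)$ along every run, and no run is an exponential polynomial.

For $c=1$ the quantity $u-1/q$ is nonnegative and drops by at least $1/u$ per step. The program terminates because the harmonic series diverges.

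For $c=1/2$, add a variable $\ell$ with $1/(2u)\le\ell'-\ell\le q$. The program remains convex and nonterminating, and every run has $\ell=\Theta(\log t)$.

Put $V=\mathbb R^{n+1}$ and $m=2n+2$. The cone
$$R^h=\{\rho\,(x,1,x',1):\rho>0,\ (x,x')\in R\}\subseteq V\times V$$
has a run iff $R$ has one. We denote the two projections of $V\times V$ by $\operatorname{dom}$ and $\operatorname{ran}$.

### 2.3 Cones

All cones are convex. We write $S^*$ for the dual of $S$, and $\operatorname{lin}S$ for the largest subspace in a closed cone $S$. A point $x$ has *slack* $\eta>0$ in $S$ iff $x\in S$ and $S$ contains all points of $\operatorname{span}S$ within distance $\eta$ of $x$.

By quantifier elimination, semialgebraic statements carry over to real closed extension fields. In an ordered domain we read them in the real closure of its fraction field.

**Lemma 5.** *Let $S$ be a closed semialgebraic cone with interior. Let $F\subseteq S$ be a semialgebraic subcone, $v\in\operatorname{relint}F$, and $S_1=\operatorname{cl}(S+\operatorname{span}F)$. There is a $c$ with the following property. If $|x|\le\rho$, $x$ has slack $\eta$ in $S_1$, and $\rho/\eta\ge c$, then $x+av$ has slack $\eta/2$ in $S$ for all $a\ge\rho(\rho/\eta)^c$.*

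*Proof.* Scale to $\rho=1$. Each point of $\operatorname{int}S_1=\operatorname{int}S+\operatorname{span}F$ is moved into $\operatorname{int}S$ by all large multiples of $v$. The points of norm at most $2$ with slack $\eta/2$ in $S_1$ form a compact set, so one threshold serves them all. The least threshold is semialgebraic in $\eta$, hence polynomially bounded in $1/\eta$. ∎

**Lemma 6.** *Let $H$ be $K$ or the real closure of $\mathbb R(t^a:a\in\mathbb R)$. Let $\Sigma$ be a closed cone that is semialgebraic over $H$, and let $\Sigma(t)$ be the real cone obtained by evaluating its parameters. The limits of the bounded points of $\Sigma$ form a closed semialgebraic cone $\Sigma_\infty$, and $(\Sigma^*)_\infty=(\Sigma_\infty)^*$. Moreover, for some $c>0$:*

(a) *Within the unit ball, $\Sigma(t)$ and $\Sigma_\infty$ have Hausdorff distance $O(t^{-c})$.*

(b) *If $\Sigma_\infty$ has interior, $|x|\le t^{c/3}$, and $x$ has slack $\eta\ge t^{-c/3}$ in $\Sigma_\infty$, then $x$ has slack $\eta/2$ in $\Sigma$.*

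*Proof.* The distance from a real point to $\Sigma(t)$ is a bounded element of $H$, so it converges. Thus $\Sigma(t)$ converges to $\Sigma_\infty$. The limit is semialgebraic [12], and duality is continuous [16]. The distance in (a) is now an element of $H$ that tends to $0$, so it has negative degree. Part (b) follows from (a) by separation. ∎

## 3 Nontermination Templates

### 3.1 Ladders

**Definition 7 (Ladder).** Let $C\subseteq V\times V$ be a relatively open cone. A *ladder* for $C$ consists of vectors $v_j=(a_j,b_j)$ for $1\le j\le r$ and a strictly increasing map $s:\{1,\ldots,p\}\to\{1,\ldots,r\}$ with $s(j)>j$, such that:

- (L1) $v_j\in\operatorname{cl}\big(C+\operatorname{span}(v_1,\ldots,v_{j-1})\big)$ for all $j$.
- (L2) $a_{s(j)}=b_j$ for $j\le p$, and $a_j=0$ if $j$ is not a value of $s$.
- (L3) The span $E$ of the $v_j$ satisfies $\operatorname{ran}E\subseteq\operatorname{dom}E$.

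The empty ladder is allowed.

**Example 8.** Every run of $x\ge2\land x'\ge x^2$ grows at least doubly exponentially. Let $C=\operatorname{relint}R^h$ and $b=(1,0)$. Then $(0,b),(b,0)$ is a ladder with $s(1)=2$, and $C+E$ has a constant run.

**Lemma 9.** *If $C+E$ has a run, then so has $C$.*

*Proof.* Assume $r\ge1$. By (L1) and relative openness, if $w\in C+E$, then $w+\sum_j\alpha_jv_j\in C$ whenever $\alpha_r,\ldots,\alpha_1$ are chosen large enough, in this order.

Put $s(j)=j+1$ for $j\le0$ and $s(j)=r+j$ for $j>p$, and extend $s$ piecewise linearly to an increasing bijection of $\mathbb R$. Give the pair $(t,j)$ the *rank* $-s^{-t}(j)$. The rank is strictly decreasing in $j$, increasing in $t$, and at least $t-r$. For $j\le p$, the pairs $(t,j)$ and $(t+1,s(j))$ have equal rank. For $j>p$, the pair $(t,j)$ has smaller rank than every $(t+1,j')$ with $j'\le r$.

Let $(x_t)$ be a run of $C+E$, and let $\alpha_{t,j}$ be numbers that depend only on the rank. Using (L3), define $z_0=0$, choose $z_t'$ with $(z_t,z_t')\in E$, and put $z_{t+1}=z_t'+\sum_{j>p}\alpha_{t,j}b_j$. By (L2), the sequence $\tilde x_t=x_t+z_t+\sum_j\alpha_{t,j}a_j$ satisfies
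$$(\tilde x_t,\tilde x_{t+1})=(x_t+z_t,\ x_{t+1}+z_t')+\sum_j\alpha_{t,j}v_j .$$
The first summand lies in $C+E$ and depends only on numbers of smaller rank than all $\alpha_{t,j}$. Choose the numbers in order of increasing rank, each large enough for the finitely many pairs of that rank. Then $(\tilde x_t)$ is a run of $C$. ∎

**Lemma 10.** *Suppose that $R$ has a run. Then there are a subspace $Y$, a ladder of length at most $m^2$ for $C=\operatorname{relint}(R^h\cap Y)$, and a run of $C+E$ whose $t$-th transition has norm at most $A^{t+1}$ and slack $A^{-t-1}$, for some $A>1$.*

*Proof.* Let $T_j$ be the cone of $j$-th transitions of runs of $R^h$. Then $T_{j+1}\subseteq T_j$ and $\operatorname{ran}T_j=\operatorname{dom}T_{j+1}$. Choose $j$ such that $T_j$ and $T_{j+1}$ have the same span $Y$, and put $T=\operatorname{relint}T_j$. Then $T\subseteq C$ and $\operatorname{ran}T\subseteq\operatorname{dom}T$.

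We build a ladder for $T$, and hence for $C$, by alternating two steps. Here $E$ is the current span, and initially $r=p=0$.

1. As long as $\operatorname{cl}(T+E)$ contains a vector $(0,b)\notin E$, append it.
2. If $\operatorname{ran}E\subseteq\operatorname{dom}E$, stop. Otherwise append a vector $(b_{p+1},b)\in\operatorname{cl}(T+E)$, let $s(p+1)$ be its index, and increase $p$.

The vector in step 2 exists. Indeed, $\operatorname{dom}E=\operatorname{span}(b_1,\ldots,b_p)$, so (L1) gives
$$b_{p+1}\in\operatorname{cl}(\operatorname{ran}T+\operatorname{dom}E)\subseteq\operatorname{cl}\operatorname{dom}(T+E).$$
After step 1 the kernel of $\operatorname{dom}$ meets $\operatorname{cl}(T+E)$ in a subspace. Hence $\operatorname{dom}\operatorname{cl}(T+E)$ is closed [14, Theorem 9.1] and contains $b_{p+1}$.

Step 1 appends at most $m$ vectors in total, and their number is $r-p$. Until we stop, $\operatorname{dom}E$ therefore grows at least once in every $m$ executions of step 2. So we stop with $r\le m+m^2/2\le m^2$.

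Put $T'=T+E$. Then $\operatorname{ran}T'\subseteq\operatorname{dom}T'$, and all vectors $(0,b)$ in $\operatorname{cl}T'$ lie in $E$. By compactness, each $z\in\operatorname{dom}T'$ has a successor $z'$ with $|z'|=O(|z|)$: take one orthogonal to $\{b:(0,b)\in E\}$.

Fix $(u,u')\in T'$ and $\varepsilon\in(0,1)$ with $u'-\varepsilon u\in\operatorname{dom}T'$. Define $z_0=u$, $z_{t+1}=z_t'+\varepsilon^t(u'-\varepsilon u)$, and $x_t=z_t+\varepsilon^tu$. Then
$$(x_t,x_{t+1})=(z_t,z_t')+\varepsilon^t(u,u'),$$
which gives both bounds. ∎

### 3.2 The Transseries Template

Theorem 2 concerns derivatives, whereas loops involve shifts. We therefore use the truncated shift $\tilde\sigma=\sum_{j=0}^{m+1}\partial^j/j!$ and demand enough slack to absorb the error. Call an element $f$ *regular* iff $\theta f\preceq f$.

**Definition 11 (Nontermination template).** The sentence $\Phi_R$ asserts that there are a positive $t\succ1$ with $t'=1$ and the following data.

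- (T1) Constants describing a subspace $Y$, a ladder of length at most $m^2$ for $C=\operatorname{relint}(R^h\cap Y)$, and at most $m(m+1)$ distinct positive rates $\lambda_i$.
- (T2) Vectors $y_i$ of length $n+1$ such that each $w_i=(y_i,\lambda_i\tilde\sigma y_i)$ satisfies an equation $\theta^mw_i=\sum_{j<m}a_{ij}\theta^jw_i$ with $a_{ij}\preceq1$, and all minors of the matrix $(\theta^jw_i)_{j<m}$ are regular.

These data must satisfy:

- (T3) $\sum_i\lambda_i^t\big(w_i+\sum_{j<m}c_{ij}\theta^jw_i\big)\in C+E$ whenever all $|c_{ij}|\le t^{-m}$.

Condition (T3) is an abbreviation. Treat the $\lambda_i^t$ as variables $X_i$ and eliminate quantifiers in the theory of real closed fields. In each resulting polynomial, collect the monomials $X^\kappa$ with equal value $\lambda^\kappa$. We require every collected coefficient to be regular. As the sign of the polynomial we take the sign of the nonzero collected coefficient with largest $\lambda^\kappa$, or $0$ if there is none.

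After eliminating the quantifiers in (T1) as well, $\Phi_R$ is an existential sentence that can be computed from $R$. Apart from $t\succ1$, the relation $\preceq$ occurs in it only positively.

For a vector $w$, put $\Lambda(w)=\sum_{j<m}\mathcal O\,\theta^jw$. Let $W(w)$ be the smallest real subspace whose equations $w$ satisfies.

**Lemma 12.** *Consider an ordered valued differential field with constant field $\mathbb R$, convex $\mathcal O$, and $\theta\mathcal O\subseteq\mathcal O$. Suppose that the absolute value of each nonzero regular element lies between two powers of $t$. If $w$ satisfies the equation and the regularity condition in* (T2), *then $\theta\Lambda(w)\subseteq\Lambda(w)$ and $t^{-N}W(w)\subseteq\Lambda(w)$ for some $N$.*

*Proof.* The first claim follows from the equation. By the Wronskian criterion, the matrix $(\theta^jw)_{j<m}$ has rank $\dim W(w)$. Its nonzero minors lie between powers of $t$, so Cramer's rule gives the second claim. ∎

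The lemma applies to Hardy fields containing $\mathbb R(t)$.

The two shifts are formally conjugate. The power series $\varepsilon(\partial)=\log\tilde\sigma-\partial$ has order at least $m+2$. The operator $U=\sum_lt^l\varepsilon(\partial)^l/l!$ satisfies $\partial U=U(\partial+\varepsilon(\partial))$. With $\sigma=\exp\partial$ we get
$$\sigma U=U\tilde\sigma,\qquad U^{\pm1}=1+\sum_{j>m}t^{-j}u^\pm_j(\theta)\tag{1}$$
for real polynomials $u_j^\pm$, because $t^j\partial^j$ is a polynomial in $\theta$.

**Lemma 13.** *If $\Phi_R$ holds in $\mathbb T$, then $R$ has a run.*

*Proof.* Regard the witnesses as germs. After a translation, the witness $t$ is the identity. By regularity, each nonzero collected coefficient lies between two powers of $t$ in absolute value. So the sign convention gives the true signs, and (T3) holds literally for all large real $t$.

Fix $i$, and let $U_l$ be the truncation of $U$ after the term $t^{-l}u_l^+(\theta)$. By Lemma 12,
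$$U_lw_i-w_i\in t^{-m-1}\Lambda(w_i),$$
and $\theta^jw_i=O(t^C)$ with $C$ independent of $j$. Define $\Pi(w',w'')=w''-\lambda_i\sigma w'$, using the actual shift. Taylor's formula and (1) give $\Pi U_lw_i=O(t^{C-l})$.

On sequences with values in $W(w_i)$, the map $\Pi$ is a polynomial matrix in $\sigma$. For $N>1$, an equation $(\sigma-\zeta)\xi=O(t^{-N})$ has a solution $\xi=O(t^{1-N})$: sum forwards if $|\zeta|<1$ and from infinity otherwise. By the Smith normal form, we can thus correct $U_lw_i$ within $W(w_i)$ to an exact zero $(\tilde y_i,\lambda_i\sigma\tilde y_i)$ of $\Pi$. The correction is $O(t^{C'-l})$, with $C'$ independent of $l$.

For large $l$, Lemma 12 shows that this zero equals $w_i+\sum_{j<m}c_{ij}\theta^jw_i$ with $c_{ij}=O(t^{-m-1})$. By (T3), a tail of $\sum_i\lambda_i^t\tilde y_i(t)$ is a run of $C+E$. Now apply Lemma 9. ∎

## 4 Formal Runs

### 4.1 Logarithmic Series

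We define ordered differential domains $\mathbb P_k$. Let $\mathbb P_0=\mathbb R[[t]]$, where the variable is positive and *infinitesimal*. For $k\ge1$, let $\mathbb P_k$ consist of the Hahn series
$$\sum_{a\in\mathbb R}t^ap_a(\log t),\qquad p_a\in\mathbb P_{k-1},$$
with reverse well-ordered support. Here $\log t$ is just the name of the variable of $\mathbb P_{k-1}$. A series has the sign of its leading coefficient, and $\theta(t^ap)=t^a(ap+p')$. For $k\ge1$ we have $K\subseteq\mathbb P_k$, and $\sigma=\exp\partial$ is an order-preserving automorphism.

Intuitively, an element of $\mathbb P_k$ describes a function during a short stretch of the $k$-th iterated logarithm of time.

Let $\mathbb E_k=\bigoplus_{\mu\in\mathbb R}e^{\mu t}\mathbb P_k$, ordered by the term with the largest *exponent* $\mu$. The operators $\partial$ and $\sigma$ extend in the usual way. Substituting $\log t$ for $t$ embeds $\mathbb E_{k-1}$ into $\mathbb P_k$.

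From now on $D$ is either $\partial$ or $\Delta$, and $k\ge1$ if $D=\Delta$.

**Lemma 14.** *Every nonzero polynomial in $D$ is surjective on $e^{\mu t}\mathbb P_k$. If $M'\subseteq M$ are finitely generated $\mathbb R[D]$-modules, then every homomorphism $M'\to\mathbb E_k$ extends to $M$ without new exponents. For $k\ge1$ and values in $\mathbb P_k$, the degrees of the images of fixed generators of $M$ exceed those for $M'$ by at most a constant that does not depend on the homomorphism.*

*Proof.* For $k=0$, solve a linear differential equation in power series. For $k\ge1$, a polynomial $p(D)$ acts on the factor $\mathbb P_k$ as $\partial^j$ times an invertible power series in $\partial$, where $j\le\deg p$. The invertible factor preserves degrees. By induction $a+\partial$ is surjective on $\mathbb P_{k-1}$, so we can integrate term by term, raising the degree by at most one.

To extend a homomorphism $h$ to one more generator $f$, let $p$ generate the ideal $\{p:p(D)f\in M'\}$. Solve $p(D)h(f)=h(p(D)f)$, or put $h(f)=0$ if $p=0$. ∎

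### 4.2 Paths and Models

A smooth function on a half-line is *tempered* iff each derivative is $O(e^{\varepsilon t})$ for all $\varepsilon>0$. It is *negligible* iff each derivative is $O(e^{-ct})$ for one common $c>0$. By interpolation, a tempered $f$ is negligible as soon as $\int e^{ct}|f|<\infty$ for some $c>0$.

**Definition 15 (Path, model).** Let $S\subseteq\mathbb R^d$ be a closed semialgebraic cone. An *$S$-path* is a tempered function $y$ at exponentially small distance from $S$ such that $q\cdot y$ is not negligible for any nonzero $q\in S^*$.

A *relation* of $y$ is a vector $p\in\mathbb R[X]^d$ such that $p(D)\cdot y$ is negligible. A *model* of $y$ is a vector $\hat y\in\mathbb E_k^d$ with $p(D)\cdot\hat y=0$ for all relations $p$.

Models correspond to homomorphisms from the $\mathbb R[D]$-module generated by the coordinates of $y$ modulo negligible functions. Sums of models are models. We use three further observations.

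- A cone with a path has interior. After adding a negligible multiple of an interior point and translating time, we may assume $y(t)\in S$ for all $t\ge0$.
- A finite sum of tempered functions $y_a$, each exponentially close to $S$, is an $S$-path unless some nonzero $q\in S^*$ makes all $q\cdot y_a$ negligible.
- By Lemma 14, a model of $y$ modulo $\operatorname{lin}S$ lifts to a model of $y$ with the same slack and exponents. So we can reduce to pointed cones.

**Proposition 16.** *Let $y$ be an $S$-path and $\delta>0$. For every $k$, the path $y$ has a model in $\mathbb E_k^d$ that has slack $\eta$ in $S$ for some positive $\eta\in\mathbb P_k$. The model uses at most $1+\dim(\mathbb R^d/\operatorname{lin}S)$ exponents, all in $[0,\delta)$.*

We argue by induction on $k$. Let $k=0$, and let $Y$ be the common kernel of the real functionals that are negligible on $y$. By separation, $Y$ contains a point $v\in\operatorname{int}S$. Evaluation at $v$ is a linear form on the span of the coordinates of $y$ modulo negligible functions. Extend it to a linear form $\varphi$ on the whole module. Then $f\mapsto\sum_j\varphi(\partial^jf)t^j/j!$ is a homomorphism. It gives a model with constant term $v$, as required.

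In Sections 4.3–4.5 we fix $k\ge1$ and assume the proposition for $k-1$ and $D=\partial$.

### 4.3 Polynomial Growth

We measure growth in a weak sense that ignores fast oscillation. Let $\operatorname{ord}f$ be the infimum of all $a$ such that
$$\int f(t)\,\varphi(t/T)\,\frac{dt}T=O(T^a)\qquad(T\to\infty)$$
for every $\varphi\in C_c^\infty(0,\infty)$. For vectors, take the maximum over the coordinates. Call $f$ *null* iff $\operatorname{ord}f=-\infty$.

By the Banach–Steinhaus theorem, for each $a>\operatorname{ord}f$ and each fixed compact support, the integral is at most $CT^a\|\varphi\|_{C^r}$ for some $C$ and $r$. Consequently, for $b\in K^\times$,
$$\operatorname{ord}(bf)=\deg b+\operatorname{ord}f,\qquad\operatorname{ord}\sigma f=\operatorname{ord}f,$$
$$\operatorname{ord}Df\le\operatorname{ord}f-1,\qquad\operatorname{ord}(\Delta f-\partial f)\le\operatorname{ord}f-2 .$$
For $f\ge0$, the order is the growth exponent of $T^{-1}\int_T^{2T}f$.

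Fix a smooth $\psi\ge0$ with support in $(0,1)$ and integral $1$. The *logarithmic average* of $f$ is
$$\bar f(s)=\int\psi(\log t-s)f(t)\,\frac{dt}t .$$
It is tempered if $\operatorname{ord}f\le0$ and negligible if $\operatorname{ord}f<0$. The average of $\theta f$ is the derivative of $\bar f$.

**Lemma 17.** *Let $\Sigma$ be a closed cone, semialgebraic over $K$. Suppose $f(t)\in\Sigma(t)$ for large $t$ and $\operatorname{ord}f\le0$. Then $\bar f$ is exponentially close to $\Sigma_\infty$. If $q\in\Sigma_\infty^*$ and $q\cdot\bar f$ is negligible, then $\operatorname{ord}(q\cdot f)<0$.*

*Proof.* Choose vectors in the unit ball of $\Sigma^*$ that form a basis of its span and enclose maximal volume. Let $Q$ be the matrix with these rows, and $Q_\infty$ its limit. By Cramer's rule, every vector in that ball is $bQ$ with all $|b_i|\le1$. The entries of $Qf$ are nonnegative and have order at most $0$, so the average of $|Qf|$ is $e^{o(s)}$.

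Put $\Gamma=\{b:bQ\in\Sigma^*\}$. Each unit vector $q\in\Sigma_\infty^*$ equals $bQ_\infty$ for some $b\in\Gamma_\infty$ with all $|b_i|\le1$. By Lemma 6(a),
$$b\cdot Q(t)f(t)\ge-Ct^{-c}\,|Q(t)f(t)|$$
uniformly in these $b$. Take averages and use $\operatorname{ord}(Qf-Q_\infty f)<0$. We obtain $q\cdot\bar f(s)\ge-C'e^{-c's}$ uniformly in $q$, which is the first claim.

For the second claim, choose $\tilde q\in\Sigma^*$ with $\deg(\tilde q-q)<0$. Then $\tilde q\cdot f$ is nonnegative and has negligible average, so its order is negative. The same follows for $q\cdot f$. ∎

**Lemma 18.** *Let $S\subseteq\mathbb R^d$ be a closed semialgebraic cone, and let $y$ be a smooth $S$-valued function of order less than $\infty$. Let $Y$ be the common kernel of the real functionals that are null on $y$. Suppose that all other real functionals have order in $[\alpha,\beta]$ on $y$.*

*Then $F=S\cap Y$ spans $Y$, and there is a $\hat y\in\mathbb P_k^d$ such that:*

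- *$p(D)\cdot\hat y=0$ for every polynomial vector $p$ for which $p(D)\cdot y$ is null;*
- *$|\hat y|\le t^{\beta+1}$, and $\hat y$ has slack $t^{\alpha-d}$ in $F$.*

Suitable $\alpha,\beta$ always exist, because the order takes only finitely many values on a finite-dimensional real space.

*Proof.* If $Y=0$, take $\hat y=0$. Otherwise we proceed in four steps. The symbol $\equiv$ means equality modulo null functions.

*Step 1: a first-order system.* The vectors $p$ in the statement form a finitely generated module. Let $r$ bound the degrees of its generators. Modulo null functions, choose a real basis $z$ of the span of the $D^jy_i$ with $j\le r$. Extend it to a basis $w=(z,u)$, of length $l$, of the span for $j\le r+1$. Then
$$y\equiv Lw,\qquad Dz\equiv Bw$$
for real matrices $L$ and $B$, and $L$ has image $Y$. If $\hat w=(\hat z,\hat u)$ solves $D\hat z=B\hat w$, then $\hat y=L\hat w$ satisfies all the required equations.

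*Step 2: moving coordinates.* For a row vector $b\in K^l$ put
$$\nu(b)=\max_{0\le a<l}\operatorname{ord}(b\cdot\sigma^aw).$$
Suppose that $b\ne0$ lies in the $K$-span of $l'\le l$ real vectors and has leading term $t^\gamma b_0$. We claim that
$$\nu(b)\ge\gamma+\operatorname{ord}(b_0\cdot w)-(l'-1).\tag2$$

Write $b=\sum_{i<l''}f_ib_i$, where $l''\le l'$, the $b_i$ are real, and the $f_i\in K$ are nonzero with strictly decreasing degrees $\gamma_i$. Let $\nabla=1-\sigma^{-1}$. The matrix $(t^j\nabla^jf_i/f_i)_{i,j<l''}$ tends to the invertible matrix $\big(\gamma_i(\gamma_i-1)\cdots(\gamma_i-j+1)\big)$. So $f_0b_0$ is a combination of the vectors $t^j\nabla^jb$, $j<l''$, with coefficients of degree at most $0$. Since $\operatorname{ord}((\sigma^{-a}b)\cdot w)\le\nu(b)$ for $a<l$, this proves (2).

Thus $\nu$ is finite on nonzero vectors and defines a non-archimedean norm on $K^l$. As $K$ is spherically complete with value group $\mathbb R$, every subspace has an orthonormal basis that extends to one of $K^l$ [5, Section 2.4]. Apply this to the subspace of functionals that involve only $z$. We obtain $g\in GL_l(K)$, whose first rows form a block $(h,0)$ with $h$ invertible, such that
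$$\nu(bg)=\deg b\qquad\text{for all }b\in K^l .$$

Put $h^+=h$ if $D=\partial$ and $h^+=\sigma h$ if $D=\Delta$. The product rule gives
$$tD(hz)=\tilde B\,gw+th^+(Dz-Bw),\qquad\tilde B=t\big((Dh,0)+h^+B\big)g^{-1}.\tag3$$
This is an identity for arbitrary vectors over $\mathbb P_k$, and it holds modulo null functions for each $\sigma^aw$. Since $tD$ does not increase orders, the rows of $\tilde Bg$ have $\nu\le0$. Hence $\deg\tilde B\le0$. Let $B_\infty$ be the constant term of $\tilde B$.

*Step 3: a path in logarithmic time.* For $a<l$, let $\omega_a$ be the logarithmic average of $g\,\sigma^aw$. Let $\omega=\sum_a\omega_a$, and let $\zeta$ be its first block. By (3), the function $\zeta'-B_\infty\omega$ is negligible. Put $\Sigma=\{x:Lg^{-1}x\in S\}$. We show that $\omega$ is a $\Sigma_\infty$-path.

To account for the null error $y-Lw$, consider
$$\Sigma^+=\{(x,\xi):Lg^{-1}x+t^{-N}\xi\in S\}.$$
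For bounded $(x,\xi)\in\Sigma^+$, the point $x^*=Lg^{-1}x$ lies in $Y$, is bounded by a fixed power of $t$, and is within $O(t^{-N})$ of $S$. The Łojasiewicz inequality and homogeneity give
$$\operatorname{dist}(x^*,F)\le C|x^*|^{1-c}\operatorname{dist}(x^*,S)^c .$$
Since $Lg^{-1}$ maps onto $Y$, the point $x$ is within $o(1)$ of $\Sigma$ once $N$ is large. For such $N$, the cone $\Sigma^+_\infty$ projects into $\Sigma_\infty$.

Apply Lemma 17 to the functions $\big(g\,\sigma^aw,\ t^N\sigma^a(y-Lw)\big)$, which lie in $\Sigma^+(t)$. It shows that each $\omega_a$ is exponentially close to $\Sigma_\infty$. If $q\in\Sigma_\infty^*$ makes all $q\cdot\omega_a$ negligible, it also gives $\nu(qg)<0$. Since $q$ is real, this forces $q=0$.

*Step 4: lifting.* Take $c\in(0,1)$ as in Lemma 6 for $\Sigma$, and so small that $\deg(\tilde B-B_\infty)\le-c$. Put $\delta=c/4$. The induction hypothesis gives a model of $\omega$ in $\mathbb E_{k-1}^l$. Viewed in $\mathbb P_k^l$, this is a vector $\hat\omega=(\hat\zeta,\ldots)$ of degree less than $\delta$, with slack $t^{-\delta}$ in $\Sigma_\infty$, such that $\theta\hat\zeta=B_\infty\hat\omega$.

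The residual $tD\hat\zeta-\tilde B\hat\omega$ has degree at most $-3\delta$. The operator $x\mapsto tDx-\tilde B(x,0)$ differs from $x\mapsto\theta x-B_\infty(x,0)$ by terms that lower degrees by at least $c$. The latter operator acts separately on each coefficient. There it is surjective by Lemma 14 and the Smith normal form. Successive approximation therefore corrects $\hat\zeta$ by a series of degree at most $-3\delta$ so that $tD\hat\zeta=\tilde B\hat\omega$.

By (3), the vector $\hat w=g^{-1}\hat\omega$ now solves $D\hat z=B\hat w$. By Lemma 6(b), the cone $\Sigma$ contains the ball of radius $t^{-\delta}/4$ around $\hat\omega$.

Finally, $\deg(bLg^{-1})=\nu(bL)$ for all $b\in K^d$. This gives $\deg(Lg^{-1})\le\beta$. By (2), it also gives $\deg(bLg^{-1})\ge\deg b+\alpha-d+1$ for $b$ in the $K$-span of $Y$. So $Lg^{-1}$ maps the above ball onto a set that contains the ball of radius $t^{\alpha-d}$ in $Y$ around $\hat y=L\hat w$. Both estimates follow, and $F$ spans $Y$. ∎

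### 4.4 Rapid Decay

Lemma 18 loses the components that decay faster than every power of $t$. We show that such decay can be replaced by polynomial decay, unless it is exponential.

**Lemma 19.** *Let $y$ be an $S$-path such that $q\cdot y$ is null for all $q\in S^*$. There is a $C$ such that, for all large $N$, the path $y$ has a model in $\mathbb P_k^d$ with norm at most $t^{-N+C}$ and slack $t^{-N-C}$ in $S$.*

*Proof.* We use induction on $\dim(\mathbb R^d/\operatorname{lin}S)$. If $S=\mathbb R^d$, take the zero model. Otherwise, by Lemma 14, we may assume that $S$ is pointed.

The tail integral $I(t)=\int_t^\infty y$ lies in $S$ and satisfies the relations of $y$ up to negligible errors. Choose $q_0\in\operatorname{int}S^*$ such that $\mu=q_0\cdot I$ has $\mu(0)=1$. The function $\mu$ is positive, nonincreasing, and comparable to $|I|$. It decays faster than every power of $t$, but not exponentially.

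*Step 1: slowly decaying pieces.* Given a small $\eta>0$, there are arbitrarily large $t_*$ with $\mu(t_*)\ge e^{-L}$, where $L=\eta t_*$. Let $T$ maximize $t^L\mu(t)$. Comparing with $t_*$ gives
$$T\ge t_*/e,\qquad-\log\mu(T)\le L\big(1+\log(T/t_*)\big)\le\eta T .$$
Put $\tau=T/L$, so that $\tau\ge1/(e\eta)$. Define the $S$-valued *piece*
$$y_*(t)=\mu(T)^{-1}\int\psi(a)\,I(T-\tau+\tau a+t)\,da .$$
Then $q_0\cdot y_*(0)\ge1$. By maximality of $T$,
$$\mu(T-\tau+x)/\mu(T)\le\big(1+(x/\tau-1)/L\big)^{-L}\qquad(x\ge0).$$
Hence, with constants that do not depend on the piece,
$$|y_*^{(j)}(t)|\le C_{j,l}\,\tau^{-j}(1+t/\tau)^{-l}\qquad(2\le l\le L).\tag4$$
Since $\mu(T)^{-1}\le e^{\eta T}$, a fixed finite set of generating relations holds for all pieces with small $\eta$, up to a uniform error $O(e^{-ct})$.

Choose pieces $y_1,y_2,\ldots$ with parameters $\eta_i\to0$, $L_i>i$, $\tau_1\ge2$, and $\tau_{i+1}\ge\tau_i^{i+1}$. Take each $\tau_i$ so large that $\sum_{j<i}|y_j(t)|\le t^{-i}$ for $t\ge\sqrt{\tau_i}$. For a real functional $f$ put
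$$\kappa(f)=\limsup_i\frac{\log\sup_t|f\cdot y_i(t)|}{\log\tau_i}\in[-\infty,0].$$
This function takes finitely many values, and $\kappa(q_0)=0$. Let $-C_0$ be its least finite value. Let $Y\ne0$ be the common kernel of the $f$ with $\kappa(f)=-\infty$.

*Step 2: mixing the pieces.* For $N\ge1$ put $\tilde y=\sum_i\tau_i^{-N}y_i$. This function is smooth and $S$-valued, and it satisfies the relations of $y$ modulo null functions. By (4), $\tilde y=O(t^{-N})$.

Suppose $\kappa(f)=-\infty$. For each $l$ and all large $i$, the value $|f\cdot y_i(t)|$ is bounded both by $\tau_i^{-l}$ and by $C_l(1+t/\tau_i)^{-l}$. It is therefore $O((\tau_i+t)^{-l/2})$, and $f\cdot\tilde y$ is null.

We claim that $\operatorname{ord}(f\cdot\tilde y)\ge-N-C_0-1$ for all other $f$. Suppose not. Then for some $r$, and all $\varphi$ supported in $[1,2]$,
$$\Big|\int f\cdot\tilde y(t)\,\varphi(t/T)\,\frac{dt}T\Big|\le CT^{-N-C_0-1}\|\varphi\|_{C^r}.$$
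Fix a small $\varepsilon>0$ and then a large $J$. Choose $\chi\in C_c^\infty(1,2)$ with integral $1$ and vanishing moments of orders $1,\ldots,J-1$. Write $G=f\cdot y_i$, $\tau=\tau_i$, and $\lambda=\tau^{1-\varepsilon}$. Taylor's formula and (4) give
$$G(t)=\int\chi(a)\,G(t+\lambda a)\,da+O(\tau^{-\varepsilon J}).$$

For $t\le\tau^{1+\varepsilon}$, the integral is a test at scale $T=t+\lambda$ with $\|\varphi\|_{C^r}=O(\tau^{2\varepsilon(r+1)})$. On its support, the other pieces contribute $O(\tau^{-i/2})$ to $\tilde y$. Hence
$$|G(t)|=O\big(\tau^{-C_0-1+\varepsilon(N+C_0+2r+3)}+\tau^{N-i/2}+\tau^{-\varepsilon J}\big)=O(\tau^{-C_0-1/2}).$$
For $t>\tau^{1+\varepsilon}$ and large $i$, the same bound follows from (4). Thus $\kappa(f)<-C_0$, a contradiction.

*Step 3: induction.* Lemma 18, applied to $\tilde y$, gives a model $\hat u$ of $y$ with $|\hat u|\le t^{-N+1}$ and slack $t^{-N-C_0-1-d}$ in $F=S\cap Y$. Neither $Y$ nor $C_0$ depends on $N$.

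The induction hypothesis applies to $y$ and $S_1=\operatorname{cl}(S+Y)$. For some $C_1\ge1$ and all large $N'$, it gives a model $\hat y_1$ with norm at most $t^{-N'+C_1}$ and slack $t^{-N'-C_1}$ in $S_1$. Take $v$ and $c$ as in Lemma 5, and put $a=t^{-N'+C_1(1+2c)}$. Then $\hat y_1+av$ has slack $t^{-N'-C_1}/2$ in $S$.

If $N'-N$ is a large enough constant, then $\hat u-av\in F$. So $\hat u+\hat y_1$ is the required model. ∎

### 4.5 Proof of Proposition 16

We use induction on $\dim(\mathbb R^d/\operatorname{lin}S)$. If $S=\mathbb R^d$, take the zero model. Otherwise assume that $S$ is pointed. Let the rows of the polynomial matrix $P$ generate the relations of $y$. Define $\bar\varepsilon$ by $De^{\varepsilon t}=\bar\varepsilon e^{\varepsilon t}$.

*Case 1: $P(\bar\varepsilon)v=0$ for some $\varepsilon\in(0,\delta)$ and some nonzero $v\in S$.* Then $e^{\varepsilon t}v$ is a model of $y$. Apply the induction hypothesis to $\operatorname{cl}(S+\mathbb Rv)$, with a bound $\delta'$ that is small compared to $\varepsilon$. By Lemma 5, adding $e^{\varepsilon t}v$ to the resulting model gives a model with half its slack in $S$. It uses one more exponent.

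*Case 2: there is no such pair.* The minimum of $|P(x)v|$ over the unit vectors $v\in S$ is semialgebraic in $x$, and positive for small $x>0$. So for some $N$ we have $|P(\bar\varepsilon)v|\ge\varepsilon^N|v|$ for all $v\in S$ and all small $\varepsilon>0$.

The Laplace transform $v_\varepsilon=\int_0^\infty e^{-\varepsilon t}y(t)\,dt$ lies in $S$, and $P(\bar\varepsilon)v_\varepsilon=O(1)$ as $\varepsilon\to0$. Since $S$ is pointed, it follows that $\int_0^T|y|=O(T^N)$.

Lemma 18 now gives a subspace $Y$ and a model $\hat u$ whose slack in $S\cap Y$ is a power of $t$. Every $q$ in the dual of $S_1=\operatorname{cl}(S+Y)$ vanishes on $Y$, so $q\cdot y$ is null. Lemma 19 gives models with arbitrarily fast polynomial decay and polynomially comparable slack in $S_1$. As in Step 3 above, adding one of them to $\hat u$ gives a model in $\mathbb P_k^d$ whose slack in $S$ is at least a power of $t$. ∎

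### 4.6 Exponential Growth

**Lemma 20.** *Let $C$ and $E$ be as in Lemma 10. For every $k\ge1$ there is an $\hat x\in\mathbb E_k^{n+1}$ with at most $m(m+1)$ exponents such that $(\hat x,\sigma\hat x)\in C+E$.*

*Proof.* Interpolate the run from Lemma 10 by a smooth, translation-invariant partition of unity. This gives $w(t)=(x(t),x(t+1))$ with exponentially bounded norm and at least exponentially small slack in $C+E$.

For a real functional $f$ put $\chi(f)=\limsup t^{-1}\log|f\cdot w(t)|$. The derivatives of $f\cdot w$ obey the same growth bound. Let $Y_0$ be the common kernel of the $f$ with $\chi(f)=-\infty$, and let $w_0$ be the orthogonal projection of $w$ onto $Y_0$. Then $w-w_0$ is superexponentially small. So $w_0(t)$ eventually lies in $C_0=(C+E)\cap Y_0$, which is open in $Y_0$. If $Y_0=0$, take $\hat x=0$.

Otherwise choose a basis $f_1,\ldots,f_d$ of $Y_0$ such that
$$\chi\Big(\sum_ic_if_i\Big)=\max\{\chi_i:c_i\ne0\},\qquad\text{where }\chi_i=\chi(f_i).$$
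Put $u_i=f_i\cdot w$, $g(t)x=(e^{-\chi_it}f_i\cdot x)_i$, and $\Sigma(t)=g(t)\operatorname{cl}C_0$. We use Lemma 6 with $e^t$ in place of $t$.

For $0\le a<d$, the functions $\omega_a(t)=g(t)w_0(t+a)$ are tempered and exponentially close to $\Sigma_\infty$. Suppose that all $q\cdot\omega_a$ are negligible. Shifting back, we see that $\sum_iq_ie^{\chi_ia}e^{-\chi_it}u_i$ is negligible for every $a<d$. By Vandermonde's determinant, so is $e^{-\mu t}\sum_{\chi_i=\mu}q_iu_i$ for every $\mu$. The choice of basis forces $q=0$.

Hence $\omega=\sum_a\omega_a$ is a $\Sigma_\infty$-path. Let $\hat\omega$ be a model as in Proposition 16, for $D=\Delta$ and a small $\delta$.

Let $M$ be the $\mathbb R[\sigma]$-module generated by the $u_i$ modulo superexponentially small functions. For each value $\mu$ of the $\chi_i$, define $h_\mu$ on the submodule generated by the $u_i$ with $\chi_i\le\mu$:
$$h_\mu(u_i)=e^{\mu t}\hat\omega_i\quad\text{if }\chi_i=\mu,\qquad h_\mu(u_i)=0\quad\text{if }\chi_i<\mu .$$
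This is well defined. Indeed, if $\sum_{\chi_i\le\mu}p_i(\sigma)u_i$ vanishes in $M$, then $\sum_{\chi_i=\mu}p_i(e^\mu\sigma)(e^{-\mu t}u_i)$ is negligible. Applying $\sum_a(e^\mu\sigma)^a$ turns this into a relation of $\omega$, which $\hat\omega$ satisfies.

Extend each $h_\mu$ to $M$ by Lemma 14, and let $h=\sum_\mu h_\mu$. It uses at most $d(d+1)$ exponents. Define $\hat w\in Y_0$ by $f_i\cdot\hat w=h(u_i)$. Since $h$ is a homomorphism, $\hat w$ has the form $(\hat x,\sigma\hat x)$.

If $\delta$ is smaller than the gaps between distinct $\chi_i$, then $g\hat w-\hat\omega$ has only negative exponents. For small $\delta$, Lemma 6(b) thus gives $g\hat w\in\operatorname{int}\Sigma$. This means $\hat w\in C_0$. ∎

## 5 Deciding Termination

The algorithm is shown in Figure 2. It remains to turn the formal runs of Lemma 20 into a solution of the template in $\mathbb T$.

```
Input:  a convex loop program R
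Output: whether R terminates

let Phi = template(R)            // Definition 11
if holdsInTransseries(Phi):      // Theorem 2(a)
    return "nonterminating"
return "terminating"
```

**Fig. 2.** The decision procedure.

### 5.1 Solving the Template at Each Depth

For $k\ge1$, let $\mathbb L_k$ be the fraction field of $\mathbb P_k$. Denote its nested variables by $t_0=t,\ t_1=\log t,\ \ldots,\ t_k$, the last of which is infinitesimal. Then $t_i'=\gamma_i$, where $\gamma_i=1/(t_0\cdots t_{i-1})$.

Each nonzero $f$ has a leading monomial $t_0^{\alpha_0}\cdots t_{k-1}^{\alpha_{k-1}}$, with coefficient in $\mathbb R((t_k))$. Comparing the exponent vectors lexicographically defines a valuation with convex valuation ring $\mathcal O$. The *level* of $f$ is the least $i$ with $\alpha_i\ne0$, or $k$ if there is none.

Differentiating term by term shows that elements $\prec1$ of $\mathbb P_k$ have derivative $\prec\gamma_k$. It follows that
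$$f'/f-\sum_{i<k}\alpha_i\gamma_{i+1}\preceq\gamma_k .\tag5$$
In particular, every element is regular and the constants are $\mathbb R$. So Lemma 12 applies to $\mathbb L_k$.

**Lemma 21.** *If $R$ has a run, then $\Phi_R$ holds in $\mathbb L_k$ for every $k\ge1$.*

*Proof.* Condition (T2) is automatic in $\mathbb L_k$. To annihilate $m$ elements, compose $m$ operators $\theta-\theta f/f$, where $f$ is the image of the next element under the operators chosen so far. Use $\theta$ if $f=0$. All coefficients lie in $\mathcal O$.

Take $C$ and $E$ from Lemma 10 and $\hat w=(\hat x,\sigma\hat x)$ from Lemma 20. Write $\hat w=\sum_i\lambda_i^tw_i^0$ with distinct $\lambda_i$ and $w_i^0\in\mathbb P_k^m$, and put $\Lambda_i=\Lambda(w_i^0)$. For every operator $A=\sum_{j\ge j_0}t^{-j}a_j(\theta)$ with real polynomials $a_j$,
$$Aw_i^0\in t^{-j_0}\Lambda_i .\tag6$$
Indeed, the first claim of Lemma 12 handles the partial sums and the second handles a sufficiently late tail.

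Put $\Lambda'=\sum_i\sum_{j<m}\mathcal O\,\lambda_i^t\partial^jw_i^0$. This module contains each $t^{1-m}\lambda_i^t\Lambda_i$. For given $i$ and $j<m$, Hermite interpolation provides a polynomial $Q$ with $Q(\lambda_ie^z)=z^j+O(z^m)$ and $Q(\lambda_le^z)=O(z^m)$ for $l\ne i$. By (6),
$$Q(\sigma)\hat w-\lambda_i^t\partial^jw_i^0\in t^{-1}\Lambda' .$$
Nakayama's lemma now gives $\Lambda'\subseteq\sum_{a<N}\mathcal O\,\sigma^a\hat w$ for some $N\ge1$.

All $\sigma^a\hat w$ lie in the cone $C+E$, and hence so does $\sum_{a<N}(1+c_a)\sigma^a\hat w$ whenever all $|c_a|<1$. Write $\sum_{a<N}\sigma^a\hat w=\sum_i\lambda_i^tw_i^1$. Since $\mathcal O<t^{1/4}$, we obtain
$$\sum_i\lambda_i^t\Big(w_i^1+\sum_{j<m}c_{ij}\theta^jw_i^0\Big)\in C+E\qquad\text{whenever all }|c_{ij}|\le t^{-m+1/2}.\tag7$$

Each $w_i^1$ has the form $(p_i,\lambda_i\sigma p_i)$. Put $y_i=U^{-1}p_i$. By (1), $w_i=(y_i,\lambda_i\tilde\sigma y_i)$ equals $U^{-1}w_i^1$. By (6), $w_i-w_i^1\in t^{-m-1}\Lambda_i$ and $\theta^jw_i\in\Lambda_i$. Thus (7) implies (T3), because the sign convention of Definition 11 is exactly the ordering of $\mathbb E_k$. ∎

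### 5.2 From All Depths to Transseries

The valued field $\mathbb L_k$ is not a pre-$H$-field, since $t_k$ changes as fast as the logarithm of the unbounded element $t_{k-1}$. We repair this by cutting the valuation at a scale that the solution does not use.

**Lemma 22.** *If $\Phi_R$ holds in every $\mathbb L_k$, then it holds in $\mathbb T$.*

*Proof.* Form a nonprincipal ultraproduct of the $\mathbb L_k$. The sentence $\Phi_R$ holds there, and so does (5), read componentwise. Let $F$ be the countable differential subfield generated by a tuple of witnesses.

Levels now lie in the ultraproduct of the sets $\{0,\ldots,k\}$, which is uncountable. So there is a non-maximal level $j$ that no element of $F$ has. Since $t$ has level $0$, we have $j>0$. Give $F$ the coarser convex valuation ring
$$\mathcal O_F=\{f\in F: f\preceq1\text{ or }\operatorname{level}(f)>j\}.$$
The witnesses remain valid, because coarsening preserves $\preceq$ and $t$ stays outside $\mathcal O_F$.

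We check that $F$ is a pre-$H$-field. The symbols $\preceq$ and $\prec$ still refer to the original valuation. A nonzero $g$ that is not a unit of $\mathcal O_F$ has a level $i<j$. By (5), $g'/g$ is asymptotic to $\alpha_i\gamma_{i+1}$. Thus $\gamma_j\preceq g'/g$, and $g>\mathcal O_F$ implies $g'>0$.

Now let $0\ne f\in\mathcal O_F$.

- If $f$ has level greater than $j$, then (5) gives $f'/\gamma_j\preceq f/t_j$.
- Otherwise $f\prec1$ has a level $i<j$, and (5) gives $f'/\gamma_j\preceq f\,t_{i+1}\cdots t_{j-1}$.

In both cases the right-hand side is $\prec1$ and has level at most $j$. So $f'/(g'/g)$ is zero, or it is $\prec1$ with level at most $j$. As an element of $F$ it cannot have level $j$. Hence it lies in the maximal ideal of $\mathcal O_F$.

The claim now follows from Theorem 2(b). ∎

**Theorem 23 (Soundness).** *If the algorithm answers "nonterminating", then $R$ has a run.*

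*Proof.* This is Lemma 13. ∎

**Theorem 24 (Completeness).** *If $R$ has a run, then the algorithm answers "nonterminating".*

*Proof.* Combine Lemmas 21 and 22. ∎

The algorithm always halts by Theorem 2(a). This proves Theorem 1.

## 6 Related Work

Tiwari [15] and Braverman [6] decided termination over the reals for affine updates with conjunctive linear guards. Leike and Heizmann introduced ranking templates [10] and later geometric nontermination arguments [11]. Our template follows their pattern of fixing the shape of a certificate and solving for its unknowns. Ben-Amram, Genaim, Ouaknine, and Worrell [3] survey the area.

Guilmant, Lefaucheux, Ouaknine, and Worrell [7] decided termination of linear constraint loops in two real variables. The closest earlier result is that of Karimov, Ouaknine, and Worrell [9], who treat every dimension. They normalize by an exponential rate, pass to a quotient, and lift runs by adding a dominating run. Sections 4.5 and 4.6 use arguments of the same kind. In their polyhedral setting, a subexponential run can be replaced by a polynomial one using Farkas' Lemma. Example 4 shows that this fails for convex loops, and Sections 4.3, 4.4, and 5 supply the replacement.

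Zhao, Zhao, and Gan [17] show that termination of linear constraint loops is coNP-complete over the reals and the rationals, and undecidable over the integers. Theorem 1 therefore has no integer analogue. We leave open its complexity and the case of rational variables.

For nonlinear loops, Neumann, Ouaknine, and Worrell [13] prove that polynomial ranking functions are complete for continuous semialgebraic updates on compact guards. Hark, Frohn, and Giesl [8] decide termination over the reals for a class of triangular polynomial loops. Both results concern deterministic programs and are incomparable with Theorem 1.

Theorem 2 is due to Aschenbrenner, van den Dries, and van der Hoeven [1, 2]. The cut in Lemma 22 is inspired by their treatment of gaps in $H$-fields. The choice of $T$ in Lemma 19 is a variant of Pólya peaks.
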